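\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Restricted approximation below Dirichlet's exponent]{The metrical theory of restricted approximation below Dirichlet's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_{n,\ell}(\alpha)$ be the exponent of approximation to $\alpha\in\R^n$ by linear forms whose height is attained among the first $\ell$ coefficients. For every $\ell<n$ we prove that the set where $\mu_{n,\ell}<n$ has Hausdorff dimension $n^2/(n+1)$. The same holds for forms with positive coefficients, so the counterexamples to Schmidt's conjecture on positive integers form a set of dimension $4/3$. We express the dimension of every level set below $n$ by a variational principle. We solve the variational problem completely for the exponents $\mu_{n,n-1}$ of Schmidt and Thurnheer, and at the bottom of the spectrum for all $n$ and $\ell$. For instance, the pairs for which Schmidt's exponent $(1+\sqrt5)/2$ is best possible have dimension $3-\sqrt5$. Finally, we give an explicit counterexample to Schmidt's conjecture of the form $(\xi^2,\xi)$.
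\end{abstract}

\maketitle

\section{Introduction}

Write $\Vert t\Vert$ for the distance from a real number $t$ to $\Z$, and $H(\ux)$ for the maximum norm of $\ux\in\R^n$, where $n\ge2$. All exponents and level sets below refer to vectors $\alpha\in\R^n$ with $1,\alpha_1,\dots,\alpha_n$ linearly independent over $\mathbb Q$. Given an open cone $\cC=-\cC$ in $\R^n$, let $\mu_\cC(\alpha)$ be the supremum of the numbers $\mu$ for which
\[
\Vert \ux\cdot\alpha\Vert\le H(\ux)^{-\mu}
\]
has infinitely many solutions $\ux\in\cC\cap\Z^n$. We say that $\cC$ has \emph{index} $\ell$ if it contains $W\setminus\{0\}$ for some subspace $W$ of dimension $\ell$, while its closure meets some subspace $U$ of dimension $n-\ell$ only at the origin. The cone
\[
\max\{|x_{\ell+1}|,\dots,|x_n|\}<\max\{|x_1|,\dots,|x_\ell|\}
\]
has index $\ell$. It gives the exponent $\mu_{n,\ell}$ of Bugeaud and Kristensen \cite{BK}, and $\mu_{n,n}$ is the classical exponent $w_n$. The positive orthant, together with its opposite, has index $1$.

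Dirichlet's theorem gives $w_n\ge n$, and the basic question is how much of this survives the restriction to a cone. For two positive coefficients, Schmidt \cite{S76} obtained the exponent $\gamma=(1+\sqrt5)/2$, and he later conjectured \cite{S83} that every exponent below $2$ is admissible. Moshchevitin \cite{M} disproved the conjecture, and Roy \cite{R14} showed that $\gamma$ is optimal. Building on work of Thurnheer \cite{T} for $\ell=n-1$, Champagne and Roy \cite{CR} proved that for all $\ell<n$ the least value of $\mu_{n,\ell}$ is
\[
\rho_\ell=\frac{\ell+\sqrt{\ell^2+4\ell}}2\in(\ell,\ell+1).
\]
This settled the two problems posed in \cite{BK}.

On the metrical side, it is shown in \cite{BK} that $\mu_{n,\ell}=n$ almost everywhere, and that the set where $\mu_{n,\ell}=\mu$ has Hausdorff dimension $n-1+(n+1)/(\mu+1)$ for $\mu\ge n$. In this range the cone has no effect on the answer. The range $\rho_\ell\le\mu<n$ is the one in which the restriction matters. The constructions just cited produce vectors there, but as far as we know the dimension has not been determined for any level set in this range, nor for their union, even when $n=2$. The purpose of this paper is to supply this half of the theory (Theorems \ref{thm:exc}, \ref{thm:var}, \ref{thm:ST} and \ref{thm:small}). We also take up the closing question of \cite{BK} on Veronese curves, and show that Schmidt's conjecture fails on the parabola (Theorem \ref{thm:parab}).

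\section{Results}

We write $\dim$ for Hausdorff dimension. Our first result measures the whole exceptional set.

\begin{thm}\label{thm:exc}
If $\cC$ has index $\ell$ with $1\le\ell<n$, then
\[
\dim\{\alpha\in\R^n:\mu_\cC(\alpha)<n\}=\frac{n^2}{n+1}.
\]
\end{thm}

This is also the dimension of the set of singular vectors \cite{C,CC}. Vectors with $\mu_{n,\ell}<n$ are singular by \cite[Theorem 3]{BK}, so the exceptional set is as large as it could be.

To describe the level sets we need some terminology from the parametric geometry of numbers \cite{SS,R15,DFSU}. Put $d=n+1$. In this paper a \emph{template} is a continuous map $P=(P_1,\dots,P_d)\colon[q_0,\infty)\to\R^d$, linear between the points of a locally finite set, with the following properties.
\begin{itemize}
\item We have $0\le P_1\le\dots\le P_d$, $P_1(q)+\dots+P_d(q)=q$ and $P_1(q)\to\infty$.
\item On each linear piece, one block of equal coordinates $P_i=\dots=P_j$ increases and the other coordinates are constant. We denote this block by $[i,j]$ and call the common value the \emph{front}.
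\item The front has no upward jumps.
\end{itemize}
Let $i(q)$ be the least index of the block moving at time $q$. The \emph{gain} of $P$ and its lower average are
\[
G(s)=\int_{q_0}^s(d-i(q))\,dq,\qquad \delta(P)=\liminf_{s\to\infty}\frac{G(s)}s .
\]
For $1\le\ell\le n$ we always write
\[
k=d-\ell,\qquad Z=P_{k+1}+\dots+P_d.
\]
A time is \emph{active} (for $\ell$) if it belongs to a closed linear piece on which $Z$ increases. We set
\[
\nu_\ell(P)=\limsup_{q\to\infty,\ q\text{ active}}\frac q{P_k(q)}-1,
\qquad
D_{n,\ell}(\mu)=\sup\{\delta(P):\nu_\ell(P)\le\mu\}.
\]

\begin{thm}\label{thm:var}
Let $\cC$ have index $\ell$ with $1\le\ell<n$, and let $\rho_\ell\le\mu<n$. Then
\[
\dim\{\alpha:\mu_\cC(\alpha)=\mu\}=\dim\{\alpha:\mu_\cC(\alpha)\le\mu\}=D_{n,\ell}(\mu).
\]
Furthermore, let $\mu_1,\dots,\mu_n\in(0,\infty]$. The set of $\alpha$ with $\mu_{n,\ell}(\alpha)\le\mu_\ell$ for $\ell=1,\dots,n$ is non-empty if and only if some template satisfies $\nu_\ell(P)\le\mu_\ell$ for $\ell=1,\dots,n$. Its dimension is then the supremum of $\delta(P)$ over these templates.
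\end{thm}

Thus the dimension depends on the cone only through its index. For the upper bound we use the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. That principle does not give the lower bound, because it carries no information on the directions of the approximating vectors. The idea of realising a template with control on directions is due to Champagne and Roy \cite{CR}, who did so for certain rigid systems and suggested that this might help in dimension estimates. In Section \ref{sec:con} we give a different construction, which applies to every template and loses no dimension.

For the exponents of Schmidt and Thurnheer, the supremum can be evaluated on the whole range.

\begin{thm}\label{thm:ST}
Let $\rho_{n-1}\le\mu<n$. Put $\tau=\mu-n+1$, $A=n+(n-2)(n-\mu)$ and $x^*=\mu-(n-1)/\tau\in[0,1)$. Then
\[
D_{n,n-1}(\mu)=n-\min_{0\le x\le x^*}\frac{A-\mu x}{(1-x)(\mu+\tau x)}.
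\]
\end{thm}

\begin{cor}\label{cor:two}
Let $\mu_0=1.764\ldots$ be the root of $\mu^4-4\mu^2+\mu+1$ in $(\gamma,2)$. The set of pairs whose exponent of approximation with positive coefficients equals $\mu$ has dimension
\[
D_{2,1}(\mu)=
\begin{cases}
2-\dfrac{\mu^2+\mu-1}{\mu^3-\mu}&\text{if }\gamma\le\mu\le\mu_0,\\[3mm]
2-\dfrac{5\mu-4+2\sqrt{(\mu-1)(2-\mu)(\mu^2+2\mu-2)}}{(2\mu-1)^2}&\text{if }\mu_0\le\mu<2.
\end{cases}
\]
\end{cor}

This function runs from $3-\sqrt5$ at $\mu=\gamma$ to the limit $4/3$ at $\mu=2$. For general $\ell$ we have the following result on the interval considered in Problem 1 of \cite{BK}.

\begin{thm}\label{thm:small}
Let $1\le\ell<n$ and $\rho_\ell\le\mu<\ell+1$. Then
\[
D_{n,\ell}(\mu)\ge2\ell-\frac{\ell(\ell+1)}\mu .
\]
Equality holds at $\mu=\rho_\ell$ for every $n>\ell$. It holds on the whole interval if $(n-\ell)(2\ell-n)\ge\ell+1$, for example if $n\ge7$ and $n/2+1\le\ell\le n-2$.
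\end{thm}

In particular, the vectors at which $\mu_{n,\ell}$ is smallest form a set of positive dimension, and this dimension is independent of $n$. Our last result is an explicit example.

\begin{thm}\label{thm:parab}
Let $b_1,b_2,b_3,\ldots=63,65,63,63,65,\ldots$ be the Fibonacci word on the letters $63$ and $65$, and let
\[
\xi=b_1+\cfrac2{b_2+\cfrac2{b_3+\cdots}}.
\]
Then $\Vert x_1\xi^2+x_2\xi\Vert\gg H(\ux)^{-1.97}$ for all non-zero $\ux\in\Z^2$ with $x_1x_2\ge0$ or $|x_2|\le|x_1|$. The numbers $1,\xi,\xi^2$ are linearly independent over $\mathbb Q$, and $\mu_{2,1}(\xi^2,\xi)<2$.
\end{thm}

Below, $|\cdot|$ is the Euclidean norm, and $\ll$, $\asymp$ and $O$ have their usual meaning.

\section{Lower bounds for the exponents in terms of templates}

For $x=(x_0,\ux)\in\R^d$ put
\[
\pi(x)=\ux,\qquad L_\alpha(x)=x_0+\ux\cdot\alpha,\qquad
|x|_{\alpha,q}^2=e^{2q}L_\alpha(x)^2+|\ux|^2 .
\]
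For this Euclidean norm, $\Z^d$ has covolume $e^q$. Let $M_\alpha(q)\in\R^d$ be the vector of logarithms of its successive minima. The first coordinate tends to infinity exactly when $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\mathbb Q$. By the covolume of a rational subspace $V$ we mean that of $V\cap\Z^d$.

\begin{thm}[{\cite[Section 4]{DFSU}}]\label{thm:DFSU}
For every $\alpha$ there is a template $P$ with $M_\alpha-P$ bounded. Let $\mathcal F$ be a Borel collection of templates which contains every template at bounded distance from one of its members. Then the set of $\alpha$ with $M_\alpha-P$ bounded for some $P\in\mathcal F$ has dimension $\sup_{P\in\mathcal F}\delta(P)$.
\end{thm}

This is the case of $1\times n$ matrices in \cite{DFSU}. A template $\mathbf f(t)$ of that paper corresponds, up to an additive constant, to $P_m(q)=f_m(t)+t/n$ with $q=(1+1/n)t$. Its convexity condition becomes our condition on the front, and its local contraction rate is $d-i(q)$.

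Fix $1\le\ell\le n$. While $P_k<P_{k+1}$, the front cannot pass from the first $k$ coordinates to the others. Since $P_{k+1}-P_k$ is $1$-Lipschitz, we obtain for $q\ge q_0+C$:
\begin{equation}\label{eq:gap}
\begin{gathered}
\text{if $q$ is active and $P_{k+1}(q)-P_k(q)>C$,}\\
\text{then $P_1,\dots,P_k$ are constant on $[q-C,q]$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:stab}
Let $P,P'$ be templates and $0<\theta\le1$. Suppose that $P'_k(q)\ge\theta q$ at all active times $q\ge q_1$ of $P'$.
\begin{enumerate}
\item[(i)] We have $P'_{k+1}(q)\ge\theta q$ for all $q\ge q_1$.
\item[(ii)] Let $C>0$. If $q\ge q_1+3dC$ is active for $P$ and $\max_m|P_m-P'_m|\le C$ on $[q-3dC,q]$, then $P_k(q)\ge\theta q-(3d+1)C$.
\end{enumerate}
Consequently, any two templates that differ by $o(q)$ have the same $\nu_\ell$.
\end{lem}

\begin{proof}
For (i), let $q'\ge q$ be the last time with $P'_{k+1}(q')=P'_{k+1}(q)$. It is active, so $P'_{k+1}(q)\ge P'_k(q')\ge\theta q$.

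If $P_{k+1}(q)-P_k(q)\le3dC$, then (ii) follows from (i). Otherwise, by \eqref{eq:gap}, $Z$ increases by $3dC$ on $[q-3dC,q]$. The corresponding sum for $P'$ must then increase too, so $P'$ has an active time $q'$ in this interval. We conclude from $P_k(q)\ge P'_k(q')-C$.
\end{proof}

\begin{prop}\label{prop:low}
If $\cC$ has index $\ell$ and $M_\alpha(q)=P(q)+o(q)$, then $\mu_\cC(\alpha)\ge\nu_\ell(P)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:DFSU} and Lemma \ref{lem:stab}, we may suppose that $M_\alpha-P$ is bounded. Let $W$ be as in the definition of the index, let $q$ be a large active time, and put $R=e^{P_k(q)}$. We shall find a subspace $V$, spanned by integer vectors with $|x|_{\alpha,q}\ll R$, and a real vector $v\in V$ with
\begin{equation}\label{eq:v}
\pi(v)\in W,\qquad|\pi(v)|=1,\qquad|v|_{\alpha,q}\ll1 .
\end{equation}
Let $C$ be a large constant. If $P_{k+1}(q)-P_k(q)\le C$, let $V$ be spanned by vectors realising the first $k+1$ minima. The requirements $L_\alpha(v)=0$ and $\pi(v)\in W$ are $k$ linear conditions, so $v$ exists.

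Otherwise let $V$ be spanned by vectors realising the first $k$ minima, and put $S=P_1(q)+\dots+P_k(q)$. At any time $t$, the squared covolume of $V$ has the form $a^2e^{2t}+b^2$, where $b$ is the volume spanned by the images under $\pi$ of a basis of $V\cap\Z^d$. At time $q$ it is $\ll e^{2S}$. At time $q-C$ it is $\gg e^{2S}$, by \eqref{eq:gap} and Minkowski's second theorem. These constants do not depend on $C$, so $b\gg e^S$ if $C$ is large. Thus $\pi$, restricted to $(V,|\cdot|_{\alpha,q})$, has norm at most $1$ and Jacobian $\gg1$. It follows that $|x|_{\alpha,q}\ll|\pi(x)|$ on $V$. Since $k+\ell>n$, the space $\pi(V)$ meets $W$ non-trivially, and again $v$ exists.

The cone contains a neighbourhood of the unit sphere of $W$. Hence, for a large constant $C'$, \eqref{eq:v} shows that the point $x\in V\cap\Z^d$ nearest to $C'Rv$ satisfies $\ux\in\cC$, $H(\ux)\asymp R$ and $|L_\alpha(x)|\ll Re^{-q}=R^{1-q/P_k(q)}$. Now let $q\to\infty$.
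\end{proof}

\section{The construction of vectors with prescribed exponents}\label{sec:con}

We show that equality holds in Proposition \ref{prop:low} on a large set. Put $U_\ell=\{\ux\in\R^n:x_1=\dots=x_\ell=0\}$.

\begin{prop}\label{prop:con}
Let $P$ be a template. For $\ell=1,\dots,n$, let $\cC_\ell$ be a cone of index $\ell$ whose closure meets $U_\ell$ only at the origin. There is a set of dimension at least $\delta(P)$ on which $\mu_{\cC_\ell}=\nu_\ell(P)$ for all $\ell$.
\end{prop}

We cut the template into short steps and follow them with a tree of rational flags. Each rational flag determines a flag in $\R^n$. A step moves the latter so little that it stays close to $U_n\subset\dots\subset U_1$ for ever.

\subsection{Cutting a template into steps}
Consider a height $h$ which is not the value of a coordinate at a break point. Whenever a coordinate crosses $h$ as a member of the block $[i,j]$, let it contribute $d-i$. Let $g(h,s)\in[0,dn]$ be the sum of these contributions up to time $s$. As $dq=\sum_m dP_m$, we have
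\begin{equation}\label{eq:rows}
G(s)=\int_0^\infty g(h,s)\,dh .
\end{equation}

Put $h_r=r^4$ and $\Delta_r=h_r-h_{r-1}\asymp r^3$. Fix a large $r_0$ with $h_{r_0}>P_d(q_0)$. For $r>r_0$ choose $\omega_r\in(h_{r-1},h_r)$ uniformly and independently at random. The sum $\sum_r\Delta_rg(\omega_r,s)$ has mean $G(s)+O(1)$ and variance $O(s^{7/4})$. It therefore differs from its mean by more than $s^{15/16}$ with probability $O(s^{-1/8})$. Apply the Borel--Cantelli lemma along $s=N^{16}$ and use monotonicity in $s$. This allows us to fix the $\omega_r$, different from all values at break points, so that the sum is $G(s)+o(s)$.

Let $s_1<s_2<\cdots$ be the times at which the front equals one of the $\omega_r$. At time $s_t$ a block $[i_t,j_t]$ crosses some $\omega_{r_t}$; we call this \emph{step} $t$, a step in row $r_t$. After step $t$, the \emph{row} $r(m)$ of an index $m$ is the largest $r$ with $\omega_r\le P_m(s_t)$, or $r_0$ if there is none. So step $t$ moves the indices $i_t,\dots,j_t$ from row $r_t-1$ to row $r_t$, which then consists of $i_t,\dots,c_t$ for some $c_t\ge j_t$. Put $c_0=d$. There are at most $d$ steps in each row. Since the front has no upward jumps, we have $r_{t+1}\le r_t+1$, and hence
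\begin{equation}\label{eq:order}
j_{t+1}\le c_t .
\end{equation}
For $s_t\le s\le s_{t+1}$ we have $P_m(s)=h_{r(m)}+O(s^{3/4})$. In particular $s_{t+1}\sim s_t$. Finally, our choice of the $\omega_r$ gives
\begin{equation}\label{eq:count}
\sum_{u\le t}(d-i_u)(j_u-i_u+1)\Delta_{r_u}=G(s_t)+o(s_t).
\end{equation}

\subsection{Configurations}
Until the end of \S\ref{sec:step}, implied constants depend only on $n$. A \emph{configuration of tilt} $\eps\le1/2$ consists of an arbitrary point $\alpha\in\R^n$, a time $q$, a full flag $0=V_0\subset\dots\subset V_d=\R^d$ of rational subspaces and an index $c$, such that
\begin{itemize}
\item $L_\alpha$ vanishes on $V_{c-1}$;
\item $V_c$ contains a real vector $v$ with $e^qL_\alpha(v)=1$ and $|\pi(v)|\le\eps$.
\end{itemize}
Its \emph{ball} is the closed ball $B(\alpha,e^{-q})$. Its \emph{levels} $\lambda_1,\dots,\lambda_d$ are defined by letting $e^{\lambda_1+\dots+\lambda_m}$ be the covolume of $V_m$ for $|\cdot|_{\alpha,q}$. Their sum is $q$, and integer vectors in $V_m\setminus V_{m-1}$ have norm at least $e^{\lambda_m}$. Its \emph{shadow} is the full flag of $\R^n$ given by
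\[
F_m=\pi(V_m)\quad(m<c),\qquad F_m=\pi(V_{m+1}\cap\ker L_\alpha)\quad(c\le m\le n).
\]
The distance between subspaces of equal dimension is the sine of their largest angle.

Let $m\ge c$ and let $\alpha'$ lie in the ball. Subtracting a multiple of $v$, we see that
\begin{equation}\label{eq:near}
\dist(\pi(x),F_{m-1})\le\eps e^q|L_\alpha(x)|\qquad(x\in V_m).
\end{equation}
Moreover, the norms $|\cdot|_{\alpha,q}$ and $|\cdot|_{\alpha',q}$ agree within a factor $2$, and $e^qL_{\alpha'}(v)\asymp|v|_{\alpha',q}\asymp1$. This yields two facts, valid for $m\ge c$.
\begin{enumerate}
\item[(a)] The space $\pi(V_m\cap\ker L_{\alpha'})$ is within $\eps$ of $F_{m-1}$.
\item[(b)] For $T\ge0$, the covolume of $V_m$ for $|\cdot|_{\alpha',q+T}$ is $\asymp e^{T+\lambda_1+\dots+\lambda_m}$.
\end{enumerate}

To start, take distinct primes $p_1,\dots,p_n\asymp\exp(h_{r_0})$, and put $\alpha=(1/p_1,\dots,1/p_n)$, $q=dh_{r_0}$ and $c=d$. For $m\le n$, let $V_m$ be spanned by the vectors $(-1,p_u\mathbf e_u)$ with $u>n-m$, where $(\mathbf e_u)$ is the standard basis of $\R^n$. This configuration has tilt $0$, levels $h_{r_0}+O(1)$, and shadow $F_{n-\ell}=U_\ell$.

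\subsection{One step}\label{sec:step}
The configurations of generation $t\ge1$ will have index $c_t$ and tilt $e^{-r_t}$, and will satisfy
\begin{equation}\label{eq:lev}
|\lambda_m-h_{r(m)}|\le C_1r(m)^2\qquad(1\le m\le d)
\end{equation}
with $C_1=C_1(n)$. The constant $C_1$ enters only the terms written $O(r^2)$ below, and $r_0$ is taken large in terms of $C_1$.

Consider a configuration $(\alpha,q,V,c)$ of generation $t$, of tilt $\eps'$. Write $r,i,j,c'$ for $r_{t+1},i_{t+1},j_{t+1},c_{t+1}$. Put $\eps=e^{-r}$, $b=j-i+1$, and
\[
E=\max_{j<m\le c'}|\lambda_m-h_r|\qquad(E=0\text{ if }c'=j).
\]
We build the children of the configuration in three stages.

\smallskip
\emph{Stage 1: lowering the index to $j$.} By \eqref{eq:order} we have $j\le c$. Choose an orthonormal basis $f_1,\dots,f_n$ with $F_m=\spn(f_1,\dots,f_m)$, and put
\[
\beta_1=\sum_{m=j}^{c-1}\eps^{c-m}f_m,\qquad\alpha^{(1)}=\alpha+e^{-q}\beta_1,\qquad \tilde q=q+dr .
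\]
Then $(\alpha^{(1)},\tilde q,V,j)$ is a configuration of tilt $\eps$. Indeed, $\beta_1\perp F_{j-1}$. If $j<c$, the required vector is the one in $V_j$ that projects to $\eps^{d-c+j}f_j$. If $j=c$, it is a multiple of the old one.

Let $\tilde F$ be the new shadow. For $m<j$ we have $\tilde F_m=F_m$. For $j\le m\le c-2$ we have $\tilde F_m=F_{m+1}\cap\beta_1^\perp$. This is within $O(\eps)$ of $F_m$, since the projection of $\beta_1$ to $F_{m+1}$ is proportional to $f_{m+1}+O(\eps)$. For the remaining $m$, (a) shows that $\tilde F_m$ is within $\eps'$ of $F_m$. The new levels $\tilde\lambda_m$ equal $\lambda_m$ for $m<j$, and $\lambda_m+O(r)$ otherwise.

\smallskip
\emph{Stage 2: raising the block.} Put
\[
T=bh_r-(\tilde\lambda_i+\dots+\tilde\lambda_j)=b\Delta_r+O(r^2),\qquad q'=\tilde q+T.
\]
For $\beta\in F_{i-1}^\perp$ with $|\beta|\le1/2$, put $\alpha^{(2)}=\alpha^{(1)}+e^{-\tilde q}\beta$. The form $L_{\alpha^{(2)}}$ vanishes on $V_{i-1}$. Let $\Gamma=(V_j\cap\Z^d)/(V_{i-1}\cap\Z^d)$. We call the quotient of $|\cdot|_{\alpha^{(1)},\tilde q}$ the old norm on $\Gamma$, and that of $|\cdot|_{\alpha^{(2)},q'}$ the new norm. The old covolume is $e^{bh_r-T}$, and by (b) the new one is $\asymp e^{bh_r}$.

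We claim that, for a small $\eta=\eta(n)>0$ and at least half of the $\beta$ in measure, the new first minimum of $\Gamma$ is at least $R=\eta e^{h_r}$. This is clear if $b=1$, so let $b\ge2$. For $x\in\Gamma\setminus\{0\}$, let $\sigma=e^{\tilde q}L_{\alpha^{(1)}}(x)$ and let $y$ be the projection of $\pi(x)$ to $F_{i-1}^\perp$. The squares of the old and new norms of $x$ are
\[
|x|^2=\sigma^2+|y|^2\qquad\text{and}\qquad e^{2T}(\sigma+\beta\cdot y)^2+|y|^2 .
\]
If the new norm is less than $R$, then $|x|\le2R$ and $|\sigma+\beta\cdot y|\le Re^{-T}$. The last inequality holds for a proportion $O(Re^{-T}/|x|)$ of the $\beta$, as one sees by treating $|y|\ge|\sigma|$ and $|y|<|\sigma|$ separately.

By \eqref{eq:lev}, all old minima of $\Gamma$ are $e^{h_{r-1}+O(r^2)}$. So only $e^{O(r^2)}$ vectors are shorter than the last minimum. For $X$ beyond that minimum, there are $O(X^be^{T-bh_r})$ vectors with $|x|\le X$. Summing dyadically, the proportion of bad $\beta$ is
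\[
\ll Re^{-T}\bigl(e^{-h_{r-1}+O(r^2)}+R^{b-1}e^{T-bh_r}\bigr)
\le e^{-(b-1)\Delta_r+O(r^2)}+\eta^b .
\]
This proves the claim.

Since $F_{i-1}^\perp$ has dimension $d-i$, we can select $\gg e^{(d-i)T}$ good values of $\beta$ at mutual distances at least $10e^{-T}$. Each will give one child.

\smallskip
\emph{Stage 3: raising the index to $c'$.} Fix a selected $\beta$ and use the norm $|\cdot|_{\alpha^{(2)},q'}$. By the claim and (b), the integer lattice in $V_{c'}/V_{i-1}$ has first minimum at least $e^{h_r-O(E+r)}$ and covolume $e^{(c'-i+1)h_r+O(E+r)}$. Hence all its minima are $e^{h_r+O(E+r)}$. Call the last one $R_0$.

Now let $f_1,\dots,f_n$ be an orthonormal basis adapted to $\tilde F$. For $i\le m<c'$, (a) provides a real vector $z_m\in V_{c'}\cap\ker L_{\alpha^{(2)}}$ with $\pi(z_m)=f_m+O(\eps)$. Round $(R_0/\eps)z_m$ to the lattice in $V_{c'}/V_{i-1}$. We get $x_m\in V_{c'}\cap\Z^d$ and $y_m\in(\eps/R_0)x_m+V_{i-1}$ with
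\[
\pi(y_m)=f_m+O(\eps),\qquad e^{q'}L_{\alpha^{(2)}}(y_m)=O(\eps).
\]
Put $V'_m=V_{i-1}+\spn(x_i,\dots,x_m)$ for $i\le m<c'$, and $V'_m=V_m$ otherwise. The vectors $f_1,\dots,f_{i-1},\pi(y_i),\dots,\pi(y_{c'-1})$ are almost orthonormal. So $V'$ is a flag, and there is $\beta'\in F_{i-1}^\perp$ with $|\beta'|\ll\eps$ such that $L_{\alpha'}$ vanishes on $V'_{c'-1}$, where $\alpha'=\alpha^{(2)}+e^{-q'}\beta'$.

The point $\alpha'$ lies in the ball of Stage 1, and $V'_{c'}$ contains $V_j$. Rescaling the vector $v$ of Stage 1, we see that $(\alpha',q',V',c')$ is a configuration of tilt $\eps$. This is the child. Its shadow is within $O(\eps)$ of $\tilde F$, by construction for $m<c'$ and by (a) for $m\ge c'$. The balls of the children lie in the ball of the parent and are at mutual distances at least $e^{-q'}$. The levels of a child satisfy
\begin{equation}\label{eq:change}
\lambda'_m=
\begin{cases}
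\lambda_m&\text{if }m<i,\\
h_r+O(E+r)&\text{if }i\le m\le c',\\
\lambda_m+O(r)&\text{if }m>c'.
\end{cases}
\end{equation}
The last line follows from (b). For the middle line, bound the covolume of $V'_m/V_{i-1}$ from above by using the vectors $x_i,\dots,x_m$, whose classes have norm $O(R_0/\eps)$, and from below by using the first minimum of $V_{c'}/V_{i-1}$.

It remains to verify \eqref{eq:lev}. Fix a row $r$ and follow, along a branch, the largest value of $|\lambda_m-h_r|$ over the indices currently in that row. By \eqref{eq:change}, a step in a higher row does not increase it. A step in a lower row adds $O(r)$, and there are at most $dr$ of these. A step in row $r$ replaces a value $E$ by $O(E+r)$, and there are at most $d$ of these. None of these constants involves $C_1$, so \eqref{eq:lev} holds with a suitable $C_1(n)$.

\subsection{The limit set}
Let $\mathcal K$ be the set of points that lie in a ball of every generation.

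\begin{proof}[Proof of Proposition \ref{prop:con}]
Let $\alpha\in\mathcal K$. Consider the configuration of generation $t$ whose ball contains $\alpha$, and call its centre $a_t$ and its time $q_t$. By \eqref{eq:lev}, its levels are $\lambda_m=P_m(s_t)+o(s_t)$, so that $q_t\sim s_t\sim q_{t+1}$. Hence
\begin{equation}\label{eq:out}
\log|x|_{a_t,q_t}\ge P_m(s_t)-o(s_t)\qquad(x\in\Z^d\setminus V_{m-1}).
\end{equation}
Together with Minkowski's second theorem, this gives $M_\alpha(q)=P(q)+o(q)$. Thus $1,\alpha_1,\dots,\alpha_n$ are linearly independent, and $\mu_{\cC_\ell}(\alpha)\ge\nu_\ell(P)$ by Proposition \ref{prop:low}.

For the converse we may suppose that $\nu_\ell(P)$ is finite. Let $0<\theta<1/(\nu_\ell(P)+1)$. Along a branch, the shadow moves in total by $O(\sum_te^{-r_t})=O(e^{-r_0})$. Taking $r_0$ large, we may therefore assume that in every configuration, of tilt $\eps$ say,
\begin{equation}\label{eq:avoid}
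\dist(\ux,F_{k-1})>2\eps|\ux|\qquad(\ux\in\cC_\ell).
\end{equation}
Let $x\in\Z^d$, with $\ux\in\cC_\ell$ large and $|L_\alpha(x)|\le1$. Define $q$ by $e^q|L_\alpha(x)|=|\ux|$, and $t$ by $q_t\le q<q_{t+1}$. Then $e^{q_t}|L_{a_t}(x)|\le2|\ux|$ and $|x|_{a_t,q_t}\le3|\ux|$. There are two cases.

If $c_t\le k$, then $x\notin V_k$ by \eqref{eq:near} and \eqref{eq:avoid}. Also $P_{k+1}(s_t)\ge\theta s_t$ by Lemma \ref{lem:stab}(i).

If $c_t>k$, then $x\notin V_{k-1}$ by \eqref{eq:avoid}. Either $j_t>k$, and then $s_t$ is active, or $j_t\le k<c_t$, and then $k$ and $k+1$ lie in the same row. Either way $P_k(s_t)\ge\theta s_t-o(s_t)$.

In both cases \eqref{eq:out} gives $\log|\ux|\ge\theta q-o(q)$, that is, $|L_\alpha(x)|\ge|\ux|^{1-1/\theta-o(1)}$. Hence $\mu_{\cC_\ell}(\alpha)\le\nu_\ell(P)$.

Finally, put a probability measure on $\mathcal K$ by sharing the mass of each ball equally among its children. We have $\sum_{u\le t}r_u^2=O(s_t^{3/4})$. By \eqref{eq:count}, a ball of generation $t$ thus has mass at most $\exp(-G(s_t)+o(s_t))$. If $e^{-q_{t+1}}\le\varrho<e^{-q_t}$, then $B(\alpha,\varrho)$ meets only one ball of generation $t$, so its mass is at most $\varrho^{\delta(P)-o(1)}$. The mass distribution principle gives $\dim\mathcal K\ge\delta(P)$.
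\end{proof}

\section{The metrical theory below the exponent $n$}

Define the \emph{loss} of a template by $K(s)=\int_{q_0}^s(i(q)-1)\,dq$, so that $\delta(P)=n-\limsup K(s)/s$. To reach exact level sets, we show that $\nu_\ell$ can be raised without increasing the loss.

\begin{lem}\label{lem:raise}
If $\nu_\ell(P)<\mu<n$, there is a template $P^*$ with $\nu_\ell(P^*)=\mu$ and $\delta(P^*)\ge\delta(P)$.
\end{lem}

\begin{proof}
Let $s$ be a large time in the interior of a piece on which $P_1$ moves. For $h\ge P_1(s)$ define $P^h$ as follows. It equals $P$ up to time $s$. Then the lowest block rises, absorbing the coordinates that it meets, until it reaches height $h$. From there $P^h$ follows the path $(\max\{P_m(q),h\})_m$, $q\ge s$, parametrised by the sum of its coordinates. The front of $P$ at time $s$ is at most $h$, so no upward jump is created and $P^h$ is a template. It agrees with $P$ outside a bounded interval. The inserted motion has no loss, and every retained motion has its former rate of loss and takes place no earlier than before. So the loss of $P^h$ is at most that of $P$ at all times.

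Let $\theta(h)$ be the infimum of $P^h_k(q)/q$ over the active times $q\ge s/2$ of $P^h$. For large $s$ we have $\theta(P_1(s))>1/(\mu+1)$. For $h>P_d(s)$ the block $[1,d]$ moves, so $\theta(h)\le1/d<1/(\mu+1)$. The coordinates of $P^{h+1}$ and $P^h$ differ by at most $d+1$, and Lemma \ref{lem:stab}(ii) gives $\theta(h+1)\ge\theta(h)-O(1/s)$. Hence some $h$ satisfies
\[
0\le\frac1{\mu+1}-\theta(h)\ll\frac1s .
\]
Make this modification for a sequence $s\to\infty$ so sparse that the modified intervals are disjoint. The result is $P^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The templates with $\nu_\ell\le\mu$ form a Borel collection. It is closed under bounded perturbations by Lemma \ref{lem:stab}, and it is non-empty by the example in the proof of Theorem \ref{thm:small} below. Proposition \ref{prop:low} and Theorem \ref{thm:DFSU} give $\dim\{\mu_\cC\le\mu\}\le D_{n,\ell}(\mu)$.

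The condition on $U$ in the definition of the index is open, so we may take $U$ rational. After a change of variables in $\mathrm{GL}_n(\Z)$ we have $U=U_\ell$. Lemma \ref{lem:raise} and Proposition \ref{prop:con} now give $\dim\{\mu_\cC=\mu\}\ge D_{n,\ell}(\mu)$. The assertion on $\mu_1,\dots,\mu_n$ follows in the same way from Theorem \ref{thm:DFSU} and the two propositions.
\end{proof}

\section{Explicit values of the dimension}

We estimate gain and loss height by height, using \eqref{eq:rows} and its analogue for $K$. Heights below a fixed bound contribute $O(1)$ and will be ignored. The basic remark is this:
\begin{quote}
$(*)$ If at some time exactly $N$ coordinates exceed $h$, then each of them has contributed at most $N-1$ to the gain at height $h$, and at least $d-N$ to the loss.
\end{quote}
Indeed, each of them crossed $h$ in a block $[i,j]$ with $i\ge d+1-N$.

Fix $1\le\ell<n$. Among the maximal intervals $[s,s']$ on which $Z$ is constant, we call \emph{pauses} those on which $P_1$ is not constant.

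\begin{lem}\label{lem:pause}
Suppose that $\nu_\ell(P)<\mu<\ell+1$, and put $\tau=\mu-\ell$. From some time on, $P_1$ moves only during pauses, and there are infinitely many of them. For a sufficiently late pause $[s,s']$, put
\[
a=P_1(s),\quad Y=\sum_{m<k}P_m(s),\quad b=P_k(s),\quad c=P_{k+1}(s),\quad a'=P_{k-1}(s').
\]
Then
\[
P_k(s')=c,\qquad b\le a'\le\tau c,\qquad Y\le(\mu-\ell/\tau)a',\qquad s\le\mu c+a .
\]
\end{lem}

\begin{proof}
At late active times we have $q\le(\mu+1)P_k(q)<(\ell+2)P_k(q)$, which forces $P_{k-1}(q)<P_k(q)$. So no late moving block contains both $k-1$ and $k+1$. As $P_1$ and $Z$ are unbounded, the first assertion follows.

The front is at height $a$ at some time in the pause, and at height at least $c$ just after $s'$. It therefore crosses every height in $(a,c)$ during the pause. Heights below $b$ can be crossed only by $P_1,\dots,P_{k-1}$. Thus $a'\ge b$, $P_k(s')=c$ and $s'-s\ge c-a$. Since $s'$ is active, we have $a'+(\ell+1)c\le s'\le(\mu+1)c$. This gives $a'\le\tau c$ and $s\le\mu c+a$. Since $s$ is active, $Y\le\mu b-Z(s)\le\mu a'-\ell c\le(\mu-\ell/\tau)a'$.
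\end{proof}

Note that $\rho_\ell$ is the positive root of $\mu(\mu-\ell)=\ell$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Put $\tau=\mu-\ell$ and $\sigma=2\ell-\ell(\ell+1)/\mu\in(\ell-1,\ell)$. Take a rapidly increasing sequence with $c_t/c_{t-1}\to\infty$. We build a template in cycles. Cycle $t$ starts with $P_k=\dots=P_d=c_{t-1}$ and has three phases.
\begin{enumerate}
\item The block $[k,d]$ rises to $\tau c_t$.
\item The block $[k+1,d]$ rises to $c_t$.
\item For $m=1,\dots,k$ in turn, $P_m$ rises alone until it meets $P_{m+1}$.
\end{enumerate}
At the end of the cycle, $P_1+\dots+P_{k-1}=\tau c_t+o(c_t)$. The active times are those of the first two phases. There $q/P_k(q)$ decreases from $\mu+1+o(1)$ and then increases to $1+\ell/\tau+o(1)$. Since $\mu\tau\ge\ell$, we get $\nu_\ell=\mu$.

At the end of phase (2) we have $q\sim\mu c_t$ and
\[
G(q)\sim\bigl(\ell(\ell+1)\tau+\ell(\ell-1)(1-\tau)\bigr)c_t=\sigma\mu c_t .
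\]
The slope of $G$ is $\ell-1$ in phase (2) and at least $\ell$ in the other phases. So these times are the local minima of $G(q)-\sigma q$, and $\delta=\sigma$. This proves the inequality.

For the upper bounds, let $\nu_\ell(P)<\mu<\ell+1$ and use the notation of Lemma \ref{lem:pause}. Let $N=N(h)$ be the number of coordinates above $h$ at time $s$, so that $\int N\,dh=s$. For $h>c$ we have $N<\ell$, and $(*)$ gives $g(h,s)\le2\ell N$. For $P_{k-1}(s)<h<c$ we have $N\in\{\ell,\ell+1\}$, and
\[
g(h,s)\le N(N-1)=2\ell N-\ell(\ell+1).
\]
Hence $G(s)\le2\ell s-\ell(\ell+1)c+O(Y+1)$. The lemma gives $c\ge(s-a)/\mu$ and $a\le Y\le(\mu\tau-\ell)s$. Therefore $\delta(P)\le\sigma+O(\mu\tau-\ell)$, with a constant depending only on $n$. Letting $\mu$ decrease to $\rho_\ell$ settles the case $\nu_\ell(P)\le\rho_\ell$.

Now suppose that $(n-\ell)(2\ell-n)\ge\ell+1$. Consider a large height with $N=\ell+1+m$, where $1\le m\le n-\ell<\ell$. No late block contains both $k-1$ and $k+1$, so at some earlier time exactly $\ell$ or $\ell+1$ coordinates exceeded $h$. By $(*)$,
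\begin{align*}
g(h,s)&\le\max\{\ell(\ell+1)+m(\ell+m),\ \ell(\ell-1)+(m+1)(\ell+m)\}\\
&=2\ell N-\ell(\ell+1)-m(\ell-m).
\end{align*}
The term $m(\ell-m)$ is positive. For $h<a$ we have $m=n-\ell$, and this term exceeds $\ell(\ell+1)/\mu$. Consequently
\[
G(s)\le2\ell s-\ell(\ell+1)(c+a/\mu)+O(1)\le\sigma s+O(1).
\]
So $\delta(P)\le\sigma$ whenever $\nu_\ell(P)<\mu$. By continuity of $\sigma$ in $\mu$, this also holds when $\nu_\ell(P)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
Here $\ell=n-1$ and $k=2$. Let $f(x)$ be the function to be minimised. Note that $A=2(n-1)-(n-2)\tau$ and $x^*<\tau$.

Theorem \ref{thm:small} gives $D_{n,n-1}(\mu)\ge n-f(0)$. For $0<x\le x^*$, consider the path
\begin{multline*}
(x\tau,x,\dots,x)\to(x\tau,\tau,\dots,\tau)\to(x\tau,\tau,1,\dots,1)\\
\to(\tau,\tau,1,\dots,1)\to(\tau,1,\dots,1),
\end{multline*}
with moving blocks $[2,d]$, $[3,d]$, $[1,1]$, $[2,2]$. Its dilates by the powers of $1/x$ join up to a template. On the two active pieces, $q/P_2(q)$ decreases from $\mu+1$ and then increases to $1+x+(n-1)/\tau\le\mu+1$. So $\nu_{n-1}=\mu$.

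Between consecutive dilates of the third vertex, $K$ has slopes $0,1,1,2$. It is convex there, so $\limsup K(s)/s$ is attained along these vertices. The loss over the period that ends at $(x\tau,\tau,1,\dots,1)$ is
\[
x(1-\tau)+n(\tau-x)+2(n-1)(1-\tau)=A-\mu x,
\]
and the time at this vertex is $\mu+\tau x$. Summing a geometric series gives $\delta=n-f(x)$.

We turn to the upper bound. Since $\min_{[0,x^*]}f$ is continuous in $\mu$, it suffices to treat a template with $\nu_{n-1}(P)<\mu$. Suppose that
\[
\limsup K(s)/s<\kappa<\min_{[0,x^*]}f .
\]
Then $0<\kappa<A/\mu\le2$. Number the late pauses consecutively as $[s_t,s'_t]$, $t\ge1$, and let $a_t,b_t,c_t,Z_t$ be the values of $P_1,P_2,P_3,Z$ at $s_t$. Since $P_1(s'_t)=a_{t+1}$, Lemma \ref{lem:pause} gives
\begin{equation}\label{eq:abc}
b_t\le a_{t+1}\le\tau c_t,\qquad c_t\le b_{t+1},\qquad a_t\le x^*a_{t+1}.
\end{equation}

We bound the loss at time $s_t$ by means of $(*)$.
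\begin{itemize}
\item A large height below $b_t$ was first crossed by a block of some size $N\le n$. Its loss is at least $N(d-N)\ge n$.
\item Let $u<t$. A height in $(a_{u+1},c_u)$ was exceeded by exactly $n-1$ coordinates at time $s_u$, and by exactly $n$ at time $s'_u$. Its loss is at least $2(n-1)+1=n+(n-1)$. By \eqref{eq:abc}, these intervals are disjoint, lie below $b_t$, and have length at least $a_{u+1}(1-\tau)/\tau$.
\item A height above $b_t$ is exceeded by $N\le n-1$ coordinates. Its loss is at least $2N$.
\end{itemize}
With $B=(n-1)(1-\tau)/\tau$, we obtain
\[
K(s_t)\ge nb_t+2\bigl(Z_t-(n-1)b_t\bigr)+B(a_1+\dots+a_t)-O(1).
\]
Since $s_t=a_t+b_t+Z_t$, it follows that for large $t$
\[
(2-\kappa)Z_t-(n-2+\kappa)b_t+B(a_1+\dots+a_t)\le\kappa a_t .
\]
Insert $Z_t\ge(n-1)a_{t+1}/\tau$ and $b_t\le a_{t+1}$. With $x_t=a_t/a_{t+1}\le x^*$ and $z_t=(a_1+\dots+a_t)/a_t$, the result is
\begin{equation}\label{eq:rec}
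0<A-\kappa\mu\le\tau x_t(\kappa-Bz_t).
\end{equation}
We have $z_{t+1}=1+x_tz_t$, so $\limsup z_t=1/(1-x)$ for some $x\in[0,x^*]$. Along a subsequence on which $z_t$ tends to this value, the same recurrence gives $\limsup x_t\le x$. Passing to the limit in \eqref{eq:rec}, we find
\[
A-\kappa\mu\le\kappa\tau x-\frac{(n-1)(1-\tau)x}{1-x}.
\]
As $A-(n-1)(1-\tau)=\mu$, this says that $\kappa\ge f(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Now $A=2$ and $\tau=\mu-1$. The derivative of $f$ has at most two zeros, and one of them exceeds $2/\mu>1$, because $f$ vanishes at $2/\mu$ and at infinity. Since $f'(0)<0$ and $f(x)\to+\infty$ as $x\to1^-$, the other zero is the minimum of $f$ on $[0,1)$. Direct calculation shows that $f(x^*)=(\mu^2+\mu-1)/(\mu^3-\mu)$, and that $f'(x^*)$ has the sign of $\mu^4-4\mu^2+\mu+1$. This gives the first formula.

For $\mu\ge\mu_0$ the minimum is a critical value $\kappa$. The equation $f(x)=\kappa$ reads $\kappa\tau x^2+(\kappa-\mu)x+2-\kappa\mu=0$, so the critical values satisfy $(\kappa-\mu)^2=4\kappa\tau(2-\kappa\mu)$. The double root $(\mu-\kappa)/(2\kappa\tau)$ decreases with $\kappa$. Hence we need the larger critical value, which gives the second formula.
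\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
By Theorem \ref{thm:var}, the dimension is $\lim_{\mu\to n^-}D_{n,\ell}(\mu)$. If $\nu_\ell(P)<n$, the block $[1,d]$ does not move at late times. As above, every large height below $P_d(s)$ then has loss at least $n$. So $K(s)\ge ns/d-O(1)$ and $\delta(P)\le n^2/(n+1)$.

Conversely, the definition gives $\nu_\ell\le\nu_{n-1}$, whence $D_{n,\ell}\ge D_{n,n-1}$. As $\mu\to n$ in Theorem \ref{thm:ST}, we have $x^*\to1$, and $f(x)\to n/(n+x)$ for each fixed $x<1$. The limit is therefore at least $n-n/(n+1)$.
\end{proof}

\section{A small value on the parabola}

The number $\xi$ of Theorem \ref{thm:parab} is built from a Fibonacci sequence of integer matrices with growing determinants. Roy \cite{R07} introduced this device to vary the uniform exponents of $(\xi^2,\xi)$. What we add is that a narrow range of growth rates yields counterexamples to Schmidt's conjecture.

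\begin{proof}[Proof of Theorem \ref{thm:parab}]
Define words by $w_0=(65)$, $w_1=(63)$ and $w_{i+1}=w_iw_{i-1}$; their limit is $b_1b_2\cdots$. To a word we attach the product of the matrices $\left(\begin{smallmatrix}b&2\\1&0\end{smallmatrix}\right)$ over its letters $b$. For a word of length $m\ge2$, this product has determinant $\pm2^m$, and its four entries are comparable. The upper left entry is odd and lies between $63^m$ and $66^m$. In particular the entries have greatest common divisor $1$.

Let $W_i$ be the matrix of $w_i$ and $X_i$ its upper left entry. Then $X_{i+1}\asymp X_iX_{i-1}$, so $\log X_i$ is a constant multiple of $\gamma^i$ up to $O(1)$. Hence
\[
X_{i+1}\asymp X_i^\gamma,\qquad|\det W_i|\asymp X_i^\vartheta,\qquad
0.165<\frac{\log2}{\log66}\le\vartheta\le\frac{\log2}{\log63}<0.168 .
\]
For $W_i=\left(\begin{smallmatrix}p&p'\\q&q'\end{smallmatrix}\right)$, $i\ge2$, put $Q_i(z)=qz^2+(q'-p)z-p'$. Its two leading coefficients are proportional to $(1,-t_i)$ with $62\le t_i\le66$.

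By induction, $w_{i+1}w_i$ and $w_iw_{i+1}$ consist of a common prefix followed by $63,65$ and by $65,63$, in some order. Let $N_i$ be the matrix of this prefix. Acting by M\"obius transformations, we have $\xi=N_iz$ and $W_i\xi=N_iz'$, where $z,z'\in[63,66]$ and $|z-z'|\ge1$. Therefore
\begin{equation}\label{eq:Q}
|Q_i(\xi)|=(q\xi+q')\,|\xi-W_i\xi|\asymp X_iX_{i+2}^{\vartheta-2}.
\end{equation}
Moreover,
\[
W_{i+1}W_i-W_iW_{i+1}=\pm N_i\begin{pmatrix}0&-4\\2&0\end{pmatrix}.
\]
Up to sign, the entries of this commutator are the $2\times2$ minors of the coefficients of $Q_i$ and $Q_{i+1}$. So the greatest common divisor of these minors divides $4$, and each of them is $\asymp X_{i+2}$ in absolute value.

Let $R(z)=x_1z^2+x_2z+x_0$ be an integer polynomial with $H=H(\ux)\ge1$. Let $\eta>0$ be a small constant, and let $i$ be a large index with $H\le\eta X_{i+2}^{1-\vartheta}$. In the determinant of the coefficients of $R,Q_i,Q_{i+1}$, we may replace the constant terms by the values at $\xi$. By \eqref{eq:Q}, this integer is $O(|R(\xi)|X_{i+2}+HX_{i+2}^{\vartheta-1})$. Hence
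\begin{equation}\label{eq:alt}
|R(\xi)|\gg X_{i+2}^{-1}\qquad\text{or}\qquad R=uQ_i+vQ_{i+1}\ \text{ with }u,v\in\tfrac14\Z .
\end{equation}
In the second case, Cramer's rule gives
\[
|u|\asymp\frac{|t_{i+1}x_1+x_2|}{X_i},\qquad|v|\asymp\frac{|t_ix_1+x_2|}{X_{i+1}} .
\]
For fixed $R$ this case is impossible when $i$ is very large. So $R(\xi)\ne0$, which proves the linear independence.

Now suppose that $x_1x_2\ge0$ or $|x_2|\le|x_1|$. Then $|tx_1+x_2|\asymp H$ for $62\le t\le66$. We may assume that $H$ is large, and choose $i$ with $\eta X_{i+1}^{1-\vartheta}<H\le\eta X_{i+2}^{1-\vartheta}$. In the first case of \eqref{eq:alt} we get $|R(\xi)|\gg H^{-\gamma/(1-\vartheta)}$. In the second, $|u|\asymp H/X_i$ and $|v|\asymp H/X_{i+1}$. As $v$ is a non-zero element of $\frac14\Z$, we have $H\gg X_{i+1}$, and \eqref{eq:Q} gives
\[
|R(\xi)|\ge|uQ_i(\xi)|-|vQ_{i+1}(\xi)|\gg HX_{i+2}^{\vartheta-2}\gg H^{1-\gamma(2-\vartheta)} .
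\]
Finally, $\gamma/(1-\vartheta)<1.95$ and $\gamma(2-\vartheta)-1<1.97$.
\end{proof}

\section{Concluding remarks}

Together with \cite{BK}, Theorem \ref{thm:var} describes the function $\mu\mapsto\dim\{\mu_{n,\ell}=\mu\}$ on all of $[\rho_\ell,\infty)$. It starts at $2\ell-\ell(\ell+1)/\rho_\ell$, is non-decreasing below $n$ with limit $n^2/(n+1)$, jumps to $n$ at $\mu=n$, and then decreases towards $n-1$. Outside the cases of Theorems \ref{thm:ST} and \ref{thm:small}, we have the variational expression for its values below $n$ but no closed formula.

\begin{problem}
Evaluate $D_{n,\ell}(\mu)$ in the remaining cases, in particular for $\ell=1$ and $n\ge3$.
\end{problem}

The construction of Section \ref{sec:con} moves $\alpha$ in all directions of $\R^n$, so it does not apply to curves, and the method of Theorem \ref{thm:parab} yields only countably many points.

\begin{problem}
Determine the least value of $\mu_{2,1}$ on the parabola, and the dimension of the set of $\xi$ with $\mu_{2,1}(\xi^2,\xi)<2$.
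\end{problem}

\end{document}
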